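\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CLE}{\mathrm{CLE}}
\newcommand{\BD}{\mathbf D}
\newcommand{\BC}{\mathbf C}
\newcommand{\BR}{\mathbf R}
\newcommand{\BE}{\mathbf E}
\newcommand{\CB}{\mathcal B}
\newcommand{\CH}{\mathcal H}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\len}{len}
\newcommand{\step}[2]{\smallskip\noindent\emph{Step #1. #2.}}

\begin{document}

\title[The $\CLE_4$ metric determines the conformal structure]{The conformally invariant metric on $\CLE_4$\\ determines the conformal structure}
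\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kammerer, Kavvadias, Miller, and Tian constructed a canonical conformally invariant metric on the set of loops of a $\CLE_4$. We prove that the resulting countable metric space, given only up to isometry, determines the conformal structure of the $\CLE_4$ carpet. In fact, its bi-Lipschitz class suffices. There is a set of configurations of full probability such that every bi-Lipschitz bijection between the metric spaces of two of them is induced by a M\"obius transformation between the round carpets which uniformize them. No measure, labeling, or topology is supplied with the metric.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

The conformal loop ensemble $\CLE_4$ \cite{She,SW} is a random countable family of disjoint simple loops in the unit disk $\BD$. The points which no loop surrounds form a Sierpi\'nski carpet. Werner and Wu \cite{WW} found a conformally invariant notion of distance from a loop to $\partial\BD$. Kammerer, Kavvadias, Miller, and Tian \cite{I,II,III} showed that it comes from a metric $D$ on the set of loops. They obtained $D$ as the limit as $\kappa\downarrow4$ of the rescaled graph distance on $\CLE_\kappa$, and proved that it is a function of the $\CLE_4$. They credit an earlier unpublished construction to Sheffield, Watson, and Wu.

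This paper concerns the inverse problem. Suppose that we forget the picture in the plane and keep only a countable set and the distances between its elements. Can the conformal geometry be recovered?

Conformal invariance makes this question difficult. Each loop is a single point of the metric space, and distances carry no record of Euclidean size, since microscopic regions contain distances of order one. The topology of the carpet is of no help either, because all Sierpi\'nski carpets are homeomorphic \cite{Why}.

We express the conformal structure of the carpet through its uniformization. By Koebe's theorem, the complement of finitely many filled loops can be mapped conformally onto a domain bounded by circles. As more loops are removed, subsequential limits of these maps send the carpet onto a \emph{round carpet}, in which every loop has become a circle \cite{ABRW}. Our main result is that this configuration of circles can be read off from the metric.

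\begin{theorem}[See Theorem \ref{thm:main} for the precise statement]
Almost surely, the isometry class of the $\CLE_4$ metric space determines the uniformizing round carpet up to M\"obius transformations, together with the circle which corresponds to each point of the space. The same is true of the bi-Lipschitz class.
\end{theorem}

\subsubsection*{Random planar map motivation}
It is conjectured in \cite{I} that the $\CLE_4$ metric is the scaling limit of graph distances in $3/2$-stable maps, where loops correspond to vertices of large degree. A planar map comes with distances but with no preferred embedding. Our result shows that the conjectured limit nevertheless carries a canonical conformal structure. Recovering it requires neither the degrees of the vertices nor a volume measure.

\subsubsection*{Relationship to other work}
The closest analog is the theorem of Miller and Sheffield \cite{MS} that the Brownian map determines its conformal structure. A related theorem for matings of trees is proved in \cite{DMS}. In both cases the data include a measure, which gives a notion of size and a way to sample points, and the conclusion is a measurability statement. Here there is no such measure, and the conclusion applies to all bi-Lipschitz maps between all pairs of typical samples.

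In this respect our result resembles Mostow rigidity, and the theorem of Bonk, Kleiner, and Merenkov \cite{BKM} that quasisymmetric maps between round carpets of zero area are M\"obius. That theorem does not apply directly, since our hypothesis concerns $D$ and gives no a priori control on Euclidean distortion.

The uniformization of carpets was developed by Bonk \cite{Bonk} and Ntalampekos \cite{Nta}, building on Schramm's transboundary extremal length \cite{Sch}. For CLE carpets it was initiated by Rohde and Werness. The existence of homeomorphic subsequential limits of the Koebe maps is due to Aru, Bordereau, Rohde, and Werness \cite{ABRW}. We include a short proof for $\kappa=4$ in Appendix \ref{app} for completeness. None of these works involves the metric $D$.

\subsection{Setup}

Let $\Gamma$ be a non-nested $\CLE_4$ in $\BD$ and let $D$ be its metric. For $L\in\Gamma$, let $\mathrm{int}(L)$ be the open region surrounded by $L$ and let $K_L=L\cup\mathrm{int}(L)$. The \emph{carpet} and its set of \emph{buried points} are
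\[
\Upsilon=\overline\BD\setminus\bigcup_{L\in\Gamma}\mathrm{int}(L),\qquad \Upsilon^\circ=\BD\setminus\bigcup_{L\in\Gamma}K_L .
\]
Objects attached to a second configuration $\Gamma'$ carry a prime. We write $B(x,r)$ for an open Euclidean ball and $A(x,r,s)=\{z:r<|z-x|<s\}$. The symbols $\diam$ and $\dist$ refer to the Euclidean metric, and $\CH^d$ is $d$-dimensional Hausdorff measure. A \emph{continuum} is a compact connected set. A connected set \emph{crosses} an annulus if it meets both boundary circles. M\"obius transformations are allowed to reverse orientation.

\subsection{Main results}

A \emph{round carpet} is a Sierpi\'nski carpet in the Riemann sphere $\widehat\BC$ whose complementary components are round disks. For finite $\mathcal F\subset\Gamma$, a \emph{Koebe map} is a conformal map from $\BD\setminus\bigcup_{L\in\mathcal F}K_L$ onto a domain bounded by disjoint circles. It extends to a homeomorphism of the closures, so it is defined on $\Upsilon$.

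\begin{definition}
A \emph{uniformization} of $\Gamma$ is a homeomorphism $\Phi$ from $\Upsilon$ onto a round carpet which is a uniform limit, in the spherical metric, of Koebe maps associated with finite sets $\mathcal F_n\uparrow\Gamma$.
\end{definition}

\begin{theorem}[Rigidity of the $\CLE_4$ metric]\label{thm:main}
There is a Borel set $\mathcal E$ of loop configurations, of probability one for $\CLE_4$, with the following properties. Every element of $\mathcal E$ has a uniformization. Let $\Gamma,\Gamma'\in\mathcal E$, let $\Phi,\Phi'$ be any uniformizations of them, and let
\[
f\colon(\Gamma,D)\to(\Gamma',D')
\]
be any bi-Lipschitz bijection. Then there is a unique M\"obius transformation $m$ such that
\[
m(\Phi(L))=\Phi'(f(L))\quad\text{for all }L\in\Gamma,\qquad m(\Phi(\partial\BD))=\Phi'(\partial\BD).
\]
\end{theorem}

The theorem applies to any coupling of two samples, and $f$ need not be chosen measurably. Let $\operatorname{mod}(L,\widetilde L)$ be the modulus of the annulus between the circles $\Phi(L)$ and $\Phi(\widetilde L)$. Taking $f$ to be the identity shows that it does not depend on $\Phi$. These moduli determine the round carpet up to M\"obius transformations (see the proof of Proposition \ref{prop:round}).

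\begin{corollary}[Measurable reconstruction]\label{cor:meas}
There is a deterministic Borel map $T$ such that almost surely, for every enumeration $(L_i)_{i\ge1}$ of $\Gamma$,
\[
T\bigl((D(L_i,L_j))_{i,j}\bigr)=\bigl(\operatorname{mod}(L_i,L_j)\bigr)_{i\ne j}.
\]
\end{corollary}

\begin{remark}\label{rem}
\begin{enumerate}[label=(\roman*)]
\item The paper \cite{I} also considers the metric $D^\partial$ on $\Gamma\cup\{\partial\BD\}$ in which the boundary is collapsed to a point. Theorem \ref{thm:main} also holds for $D^\partial$-bi-Lipschitz bijections which fix that point; see Section \ref{sec:end}.
\item One should not expect to recover the Euclidean shapes of the loops. A conformal map defined only outside a loop changes its shape but should leave the metric unchanged. The uniformization discards this freedom.
\item We do not prove the converse statement that the round carpet determines $D$.
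\end{enumerate}
\end{remark}

\subsection{Techniques and strategy of proof}

A bi-Lipschitz map preserves the class of continua of finite $D$-length, and these continua are our link between the metric and the plane. There are enough of them to separate points. This shows that $f$ induces a homeomorphism between the disks obtained by collapsing each loop to a point.

We then prove two estimates which hold simultaneously at all points. The first says that every point is surrounded, at a positive proportion of scales, by a circuit made of boundedly many large loops and of arcs of bounded $D$-length. The second says that a continuum of bounded $D$-length cannot be much larger than the largest loop which it meets. We apply the first estimate to $\Gamma$ and the second to $\Gamma'$. Together they show that $f$ is induced by a homeomorphism of the carpets whose graph over the buried points has zero $\CH^2$-measure in $\BC^2$.

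A covering argument shows that this property survives composition with the uniformizations. Finally, a homeomorphism between round carpets whose graph has zero $\CH^2$-measure is M\"obius. This last step uses the fixed point index method of He and Schramm \cite{HS}. The idea of controlling a map at only some scales around each point comes from the work of Heinonen and Koskela \cite{HK} on quasiconformal maps. Independence across scales is a standard tool for random metrics; see, e.g., \cite{GM}.

\subsection{Outline}

Section \ref{sec:prelim} states the results which we use. Section \ref{sec:top} recovers the topology from the metric. Section \ref{sec:est} proves the two estimates. The remaining arguments are deterministic. Section \ref{sec:graph} bounds the size of the graph, and Section \ref{sec:end} completes the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Brownian loop soups}

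We use the construction of Sheffield and Werner \cite{SW}. Take a Brownian loop soup \cite{LW} of central charge $1$ in $\BD$. A \emph{cluster} is the union of a maximal family of Brownian loops connected by finite chains of intersecting loops. Then $\Gamma$ is the family of outer boundaries of the closures of the outermost clusters, and every Brownian loop lies in some $K_L$. Almost surely the sets $K_L$ are disjoint closed Jordan regions in $\BD$, only finitely many of them have diameter above any given positive number, and $\Upsilon$ has zero area. In particular, every point of $\Upsilon$ is a limit of distinct loops.

The \emph{soup in} an open set $G$ consists of the loops contained in $G$. Soups in disjoint sets are independent. We also use the following consequence of \cite{JLQ}: for fixed $a\in(0,1)$,
\begin{equation}\label{eq:onearm}
\mathbf P[\text{a cluster of the soup in $\BD$ crosses }A(0,\varepsilon,a)]\to0\quad\text{as }\varepsilon\to0 .
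\end{equation}

\subsection{The $\CLE_4$ metric}

For $L\in\Gamma$, let $\CB_t(L)$ be the closure of the union of the $K_{\widetilde L}$ with $D(L,\widetilde L)\le t$. For $\alpha\subset\overline\BD$, let $D(L,\alpha)=\inf\{t:\CB_t(L)\cap\alpha\neq\emptyset\}$. Let $\CB_t(\alpha)$ be the closure of the union of $\alpha$ and the $K_L$ with $D(L,\alpha)\le t$.

A path $P$ in $\Upsilon$ is \emph{admissible} if the points of $P$ which lie on loops are dense in its range. Its \emph{variation} (called its $D$-length in \cite{II}) is the supremum of $\sum_jD(L_{j-1},L_j)$ over finite sequences of loops visited in chronological order. For open $V\subset\BD$, set
\[
V^\star=V\setminus\overline{\textstyle\bigcup_{L\not\subset V}K_L}.
\]
When $V$ is simply connected, local finiteness shows that a point of $V$ is in $V^\star$ as soon as it is in no $K_L$ with $L\not\subset V$. A \emph{rational arc} is a closed nondegenerate arc of $\partial\BD$ whose endpoints have rational arguments.

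\begin{theorem}[\cite{I,II,III}]\label{thm:input}
In each simply connected domain $U\subsetneq\BC$, the metric $D^U$ is a measurable function of the $\CLE_4$ in $U$, and it is invariant under conformal maps. For $D=D^\BD$ the following hold almost surely, for all loops $L,\widetilde L$ and rational arcs $\alpha$.
\begin{enumerate}[label=(\alph*)]
\item Each ball $\CB_t(L)$ is connected, and $t\mapsto\CB_t(L)$ is right-continuous for the Hausdorff distance. Also $\CB_t(\alpha)\to\alpha$, and hence $\CB_t(\partial\BD)\to\partial\BD$, as $t\downarrow0$.
\item If $\CB_s(L)\cap\CB_t(\widetilde L)\ne\emptyset$, then $D(L,\widetilde L)\le s+t$. The same holds with $\alpha$ in place of $\widetilde L$.
\item There is a geodesic from $L$ to $\widetilde L$, that is, an admissible path of variation $D(L,\widetilde L)$. It avoids $\partial\BD$, and the distances from $L$ of the loops which it visits are dense in $[0,D(L,\widetilde L)]$. There is also a geodesic from $L$ to $\alpha$, of variation $D(L,\alpha)<\infty$.
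\end{enumerate}
Moreover, the following holds for each deterministic simply connected $V\subset\BD$.
\begin{enumerate}[label=(\alph*),start=4]
\item Given the loops not contained in $V$, the restrictions of $\Gamma$ to the components $U$ of $V^\star$ are independent $\CLE_4$'s. Almost surely $D\le D^U$ on the loops in $U$. For $L\subset U$ and $t\le D(L,\partial U)$, the ball $\CB_t(L)$ is the same for $D$ and for $D^U$.
\end{enumerate}
\end{theorem}

These statements are the axioms and main theorems of \cite[Section 1.3]{I}, \cite[Section 1.4]{II}, and \cite[Section 1.4]{III}. The finiteness of $D(L,\alpha)$ is in \cite[Section 4.1]{I}. In (a) we have used right-continuity at $t=0$ and the fact that every loop is at positive distance from $\partial\BD$.

A \emph{rational disk} is a disk with rational center and radius whose closure is in $\BD$. By (d), any almost sure statement about $(\Gamma,D)$ also holds, after a conformal map, in every component of $V^\star$ for every rational disk $V$. We use this without further comment. The events below which quantify over paths or continua are analytic or coanalytic, hence universally measurable.

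\subsection{The fixed point index}

Let $C,C'\subset\BC$ be circles, oriented counterclockwise, and let $h\colon C\to C'$ be an orientation-preserving homeomorphism without fixed points. Its \emph{index} is the winding number around $0$ of $h(z)-z$ along $C$. The Circle Index Lemma of \cite{HS} states that the index is nonnegative, and that it equals $1$ if one circle lies in the open disk bounded by the other.

\section{The metric determines the topology}\label{sec:top}

Let $\pi\colon\overline\BD\to\Sigma$ be the quotient map which collapses each $K_L$ to a point. By Moore's theorem, $\Sigma$ is a closed topological disk with boundary $\pi(\partial\BD)$. The preimage under $\pi$ of a continuum is a continuum. We regard $\Gamma$ as a dense subset of $\Sigma$. The goal of this section is to show that bi-Lipschitz bijections extend to $\Sigma$.

\subsection{The completion}

Call a set of loops a \emph{thread} if it is the image of a bounded subset of $\BR$ under a $1$-Lipschitz map into $(\Gamma,D)$. The loops visited by a path of finite variation form a thread: parameterize them by the variation accumulated so far. Threads are totally bounded.

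\begin{lemma}\label{lem:short}
Almost surely, for every rational arc $\alpha$ and $t>0$ there are a loop $L$ and a geodesic $P$ from $L$ to $\alpha$ such that $K_L\cup P\subset\CB_t(\alpha)$.
\end{lemma}

\begin{proof}
Take a geodesic from any loop to $\alpha$. The loops which it visits form a thread and accumulate at its endpoint. So there is a $D$-Cauchy sequence of loops $L_k$ converging to that endpoint in the plane, and therefore $D(L_k,\alpha)\to0$. A geodesic from $L_k$ to $\alpha$ visits only loops within distance $2D(L_k,\alpha)$ of $\alpha$. By admissibility it lies in $\CB_t(\alpha)$ when $k$ is large.
\end{proof}

\begin{lemma}\label{lem:balls}
Almost surely, if $L_n\in\Gamma$, $t_n\to0$, and $\CB_{t_n}(L_n)\to Z$ in the Hausdorff sense, then $\pi(Z)$ is a single point.
\end{lemma}

\begin{proof}
The set $Z$ is a continuum, which we may assume to be nondegenerate.

\step{1}{$Z$ contains no buried point} Suppose that $z\in Z\cap\Upsilon^\circ$. Choose a rational disk $V\ni z$ with $Z\not\subset\overline V$, and let $U$ be the component of $V^\star$ containing $z$. There are loops $M_n$ with $D(M_n,L_n)\le t_n$ and $K_{M_n}\to\{z\}$. For large $n$ the connected set $\CB_{2t_n}(M_n)$ leaves $U$, so $s_n=D(M_n,\partial U)\le2t_n$. By right-continuity, $\CB_{s_n}(M_n)$ meets $\partial U$. Theorem \ref{thm:input}(d) now gives $D^U(M_n,\partial U)\le s_n\to0$. This contradicts Theorem \ref{thm:input}(a) in $U$.

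\step{2}{$Z$ is not contained in $\partial\BD$} Suppose that it is. Choose subcontinua $Y_n\subset\CB_{t_n}(L_n)$ of a fixed small diameter. Along a subsequence they converge to a short arc $\beta\subset Z$. Let $\alpha$ be a rational arc in the interior of $\beta$. For small $t$, the path from Lemma \ref{lem:short} joins a point of $\BD$ to $\alpha$ within the open sector over $\beta$. Hence $Y_n$ meets it for all large $n$. By Theorem \ref{thm:input}(b), $D(L_n,\alpha)\le t+t_n$, and so $Z\subset\CB_{2t}(\alpha)$. Letting $t\to0$ gives $\beta\subset\alpha$, a contradiction.

\step{3}{Conclusion} By Step 1, $Z$ is covered by the countably many disjoint closed sets $\partial\BD$ and $K_L$. By Sierpi\'nski's theorem on continua, it lies in one of them. By Step 2, it lies in some $K_L$.
\end{proof}

By Lemma \ref{lem:balls}, the inclusion $(\Gamma,D)\to\Sigma$ is uniformly continuous. It therefore extends to a uniformly continuous map on the completion $\overline\Gamma$ of $(\Gamma,D)$. This extension is injective. Indeed, let $(L_n)$ and $(M_n)$ be Cauchy sequences with the same limit $\sigma\in\Sigma$, and let $\varepsilon>0$. For large $n$, both $\CB_\varepsilon(L_n)$ and $\CB_\varepsilon(M_n)$ meet $\pi^{-1}(\sigma)$. The latter set is a point or a ball $\CB_0(L)$. In both cases Theorem \ref{thm:input}(b) gives $D(L_n,M_n)\le2\varepsilon$. From now on we regard $\overline\Gamma$ as a subset of $\Sigma$.

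\begin{definition}
For compact $E\subset\Sigma$, let $\len(E)$ be the $1$-dimensional Hausdorff measure of $E$ for the metric $D$ if $E$ is a $D$-compact subset of $\overline\Gamma$, and let $\len(E)=\infty$ otherwise. For compact $Y\subset\overline\BD$, let $\len(Y)=\len(\pi(Y))$. We call this quantity the \emph{length}.
\end{definition}

Length is monotone, finitely subadditive, and additive on disjoint compact subsets of $\Sigma$. On a set of finite length the topologies of $D$ and $\Sigma$ agree, by compactness. In particular, the $D$-diameter of a continuum of finite length is at most its length. The closure in $\Sigma$ of a thread has finite length, since it is a Lipschitz image of a compact subset of $\BR$.

\subsection{Continua of finite length}

We write $\len^U$ for the length defined from $D^U$.

\begin{lemma}\label{lem:local}
Let $V\subset\BD$ be deterministic and simply connected. Almost surely, $\len(Y)=\len^U(Y)$ for every component $U$ of $V^\star$ and every compact $Y\subset U$.
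\end{lemma}

\begin{proof}
The open set $U$ is a union of fibers of $\pi$. Let $N\subset\pi(U)$ be a compact neighborhood of $\pi(Y)$. By Lemma \ref{lem:balls} there is $\delta>0$ such that $D(L,\partial U)>\delta$ for all loops $L\in N$. By Theorem \ref{thm:input}(d), the distances $D$ and $D^U$ between two loops in $N$ agree whenever one of them is less than $\delta$. So the two completions agree in the interior of $N$ and are locally isometric there.
\end{proof}

We will twice use the following picture. Let $V$ be a rational disk, let $L\not\subset V$ be a loop, and let $y\in L\cap V$. By local finiteness and the Schoenflies theorem, $y$ has an open neighborhood $N\subset V$ which $L$ divides into two half-disks, one in $\mathrm{int}(L)$ and the other in a single component $U$ of $V^\star$. A conformal map $U\to\BD$ extends to a homeomorphism from $N\setminus\mathrm{int}(L)$ onto a relatively open subset of $\overline\BD$, sending $N\cap L$ into $\partial\BD$. We call this a \emph{boundary chart} at $y$.

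\begin{lemma}\label{lem:connect}
Almost surely the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $O\subset\BD$ is open and connected, any two points of $O\setminus\Upsilon$ are joined by a path in $O$ of finite length.
\item For $x\in\overline\BD$ and all small $r$, there is a compact set of finite length in $A(x,r,2r)$ which meets every continuum in $\overline\BD$ crossing this annulus.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), it suffices to treat a rational disk $O=V$. Call two points of the dense set $V\setminus\Upsilon$ equivalent if such a path joins them. Since $V$ is connected, it is enough to show that each $y\in V$ has a neighborhood meeting only one class.

Suppose that $y$ is in a component $U$ of $V^\star$. Any two loops in $U$ are joined by a $D^U$-geodesic in $U$. The loops on it form a thread for $D^U$, hence for $D$, so it has finite length. Thus $U$ meets only one class. The case $y\in\mathrm{int}(L)$ is clear. In the remaining case $y$ lies on a loop $L\not\subset V$. Applying Lemma \ref{lem:short} in a boundary chart at $y$ gives a path in $N$ from a loop in $U$ to $L$. Its projection to $\Sigma$ is again the closure of a thread. So $N$ meets only one class.

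For (ii) with $x\in\BD$, apply (i) in four overlapping rectangles to obtain a circuit. If $x\in\partial\BD$, use Lemma \ref{lem:short} near each of the two arcs of $A(x,r,2r)\cap\partial\BD$, and join the two resulting loops by (i).
\end{proof}

The next lemma rules out short continua which run alongside a large loop without touching it.

\begin{lemma}\label{lem:positive}
Almost surely, for each $\varepsilon>0$ there is $\delta>0$ such that every continuum $Y\subset\overline\BD$ with $\diam Y\ge\varepsilon$ and $\len(Y)\le\delta$ meets some $K_L$ with $\diam L\ge\varepsilon$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $Y_n$ with $\len(Y_n)\to0$ which converge to a continuum $Z$. By the uniform continuity of $\overline\Gamma\to\Sigma$, the set $\pi(Z)$ is a point. So $Z\subset K_L$ for a loop with $\diam L\ge\varepsilon$. The $Y_n$ avoid $K_L$, hence $Z\subset L$. Take $y\in Z$, a rational disk $V\ni y$ of diameter less than $\varepsilon/2$, and a boundary chart at $y$. The $Y_n$ contain subcontinua of $N\cap U$ which converge, along a subsequence, to a nondegenerate arc of $N\cap L$. By Lemma \ref{lem:local} their $D^U$-lengths tend to zero. In the chart they converge to a nondegenerate arc of $\partial\BD$. This contradicts the same uniform continuity for the $\CLE_4$ in $U$.
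\end{proof}

\subsection{Extension of bi-Lipschitz maps}

\begin{proposition}\label{prop:sigma}
Suppose that $\Gamma$ and $\Gamma'$ have the almost sure properties above. Every bi-Lipschitz bijection $f\colon\Gamma\to\Gamma'$ extends to a homeomorphism $f\colon\Sigma\to\Sigma'$. This extension preserves the boundary and changes lengths by at most a bounded factor.
\end{proposition}

\begin{proof}
First extend $f$ to the completions. Suppose that loops $L_n$ and $M_n$ tend to the same point $\sigma\in\Sigma$, while $f(L_n)\to a$ and $f(M_n)\to b\ne a$ in $\Sigma'$.

Choose disjoint compact sets $S_1,S_2\subset\Sigma'\setminus\{a,b\}$, each separating $a$ from $b$. Cover their preimages in $\overline\BD$ by finitely many very small balls, and surround each ball by a set as in Lemma \ref{lem:connect}(ii). Projecting to $\Sigma'$, we obtain disjoint sets $E_1,E_2$ of finite length with the following property. For large $n$, every continuum containing $f(L_n)$ and $f(M_n)$ meets both $E_1$ and $E_2$.

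The sets $f^{-1}(E_1)$ and $f^{-1}(E_2)$ are disjoint and compact in $\overline\Gamma$, hence also in $\Sigma$. So we may assume that $\sigma\notin f^{-1}(E_1)$. Let $O$ be the component of $\overline\BD\setminus\pi^{-1}(f^{-1}(E_1))$ containing $\pi^{-1}(\sigma)$. Then $O\cap\BD$ is connected and contains $K_{L_n}$ and $K_{M_n}$ for large $n$. By Lemma \ref{lem:connect}(i), some continuum of finite length contains $L_n$ and $M_n$ and avoids $f^{-1}(E_1)$. Its image is a continuum which contains $f(L_n)$ and $f(M_n)$ and avoids $E_1$. This is a contradiction.

Thus $f$ extends continuously to $\Sigma$, and this extension agrees with the one to $\overline\Gamma$. The same holds for $f^{-1}$. A homeomorphism of closed disks preserves the boundary, and the claim about lengths is immediate.
\end{proof}

\section{Estimates which hold at every point}\label{sec:est}

\subsection{Lengths depend locally on the loop soup}

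Let $W$ be a deterministic disk or rectangle with $\overline W\subset\BD$. Let $\Gamma^W$ be the $\CLE_4$ generated by the soup in $W$, and let $\len^W$ be the length for its metric. These objects are independent for disjoint sets $W$.

\begin{lemma}\label{lem:compare}
Almost surely, $\Gamma$ and $\Gamma^W$ have the same filled loops meeting $W^\star$, and $\len(Y)=\len^W(Y)$ for every compact $Y\subset W^\star$.
\end{lemma}

\begin{proof}
Every filled loop of $\Gamma^W$ lies in a filled loop of $\Gamma$, and every loop of $\Gamma$ contained in $W$ belongs to $\Gamma^W$. This gives the first claim.

Remove from $W$ the closure of the union of the Brownian loops not contained in $W$. The remaining components are simply connected and are independent of $\Gamma^W$. Let $U$ be a component of $W^\star$. It lies in one of these components, say $V$. By the first claim, it lies in a component $\widetilde U$ of the set $V^\star$ formed using $\Gamma^W$.

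We claim that $U=\widetilde U$. Otherwise $\widetilde U$ contains a point of $\partial U$, which lies on a loop $L\in\Gamma$ with $L\not\subset W$. Some Brownian loop $\ell$ in the cluster of $L$ then meets $\widetilde U$, and $\ell\subset W$ by the definition of $V$. The cluster of $L$ is not contained in $W$, because clusters of the soup in $W$ have their closures in $W$. Hence the cluster of $\ell$ in the soup in $W$ meets a Brownian loop not contained in $W$. The filled loop of $\Gamma^W$ containing $\ell$ is therefore not contained in $V$, so it is disjoint from $\widetilde U$. This is a contradiction.

Now apply Lemma \ref{lem:local} to $\Gamma$ and $W$, and, conditionally on $V$, to $\Gamma^W$ and $V$. Since $D^U$ is a function of the loops in $U$, both lengths equal $\len^U$ on compact subsets of $U$. A compact subset of $W^\star$ meets only finitely many components, which completes the proof.
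\end{proof}

\subsection{Crossings of annuli}

\begin{lemma}\label{lem:cross}
There is $R\ge100$ with the following property. Let $G$ be a bounded open set, $x\in\BC$, and $r_k=r_0R^{-k}$ with $r_0>0$. Let $N_k$ be the number of clusters of a soup in $G$ which cross $A_k=A(x,r_{k+1},r_k)$. Then
\[
\BE\exp(N_0+\dots+N_{n-1})\le(4e)^n\qquad\text{for all }n\ge1.
\]
\end{lemma}

\begin{proof}
\step{1}{Crossings in the presence of a slit} Let $j\ge1$ and $s\ge r_k$. Let $K$ be a continuum which meets both $\overline{B(x,r_{k+j})}$ and the complement of $B(x,s)$. We claim that for a suitable $R$,
\begin{equation}\label{eq:slit}
\mathbf P[\text{a cluster of the soup in $B(x,s)\setminus K$ crosses }A(x,r_{k+j},r_k)]\le10^{-j}.
\end{equation}

Let $a\ge r_{k+j}$ and $4a\le b\le s$. The Brownian loop measure of the loops in $B(x,s)\setminus K$ which cross $A(x,a,b)$ is at most $C(a/b)^{1/2}$, with $C$ universal. To see this, root each loop at its farthest point from $x$, at distance $u$, and use the decomposition into Brownian bubbles \cite{LW}. The bubbles which reach $B(x,u/2)$ have mass $C\,du/u$. From there they continue as Brownian motion conditioned to exit $B(x,u)$ at the root. By the Harnack inequality and the Beurling estimate, they reach $\overline{B(x,a)}$ before $K$ with probability at most $C(a/u)^{1/2}$. Integrating over $u\ge b$ gives the bound.

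For $R>R_1^2$, divide each $A_i$ into two \emph{collars} of radius ratio $R_1$, adjacent to its boundary circles, and a middle annulus. If a cluster crosses $A_i$, then either a single Brownian loop crosses one of the collars, or a cluster of loops contained in $A_i$ crosses the middle annulus.

Let $S$ count the pairs consisting of a Brownian loop and a collar which it crosses, among the $2j$ collars of $A_k,\dots,A_{k+j-1}$. The loops which cross $l$ given consecutive collars have mass at most $CR_1^{-l/2}$. By the exponential formula for Poisson processes, for a fixed large $R_1$,
\[
\BE e^{10S}\le\exp\Bigl(2j\sum_{l\ge1}Ce^{10l}R_1^{-l/2}\Bigr)\le e^j .
\]
So $\mathbf P[S\ge j/2]\le e^{-4j}$. The events concerning the middle annuli are independent. By \eqref{eq:onearm}, their probabilities are at most some $q$ which tends to zero as $R\to\infty$. At least $j/2$ of them occur with probability at most $2^jq^{j/2}$. This proves \eqref{eq:slit} for large $R$.

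\step{2}{Exploring the clusters} Keep only the Brownian loops of diameter at least $\varepsilon$, of which there are finitely many. Distinct crossing clusters of the full soup contain distinct crossing clusters of this soup when $\varepsilon$ is small. By Fatou's lemma it suffices to treat the truncated soup.

Reveal its clusters in decreasing order of their maximal distance from $x$. When the exploration has come down to distance $s$, the unrevealed loops form a Poisson process. Its intensity is the original one restricted to the loops in $B(x,s)$ which avoid the revealed clusters.

For a cluster $H$, let $\sigma(H)$ be the number of annuli among $A_0,\dots,A_{n-1}$ crossed both by $H$ and by an earlier cluster. Then $\sum_kN_k\le n+\sum_H\sigma(H)$. Let $H_{k,1},H_{k,2},\dots$ be the successive clusters for which $k$ is the smallest index of a crossed annulus. These groups are revealed in increasing order of $k$. If $\sigma(H_{k,i})\ge j$, then $H_{k,i}$ and a single earlier cluster both cross $A(x,r_{k+j},r_k)$.

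Condition on the exploration up to $H_{k,i-1}$. For $i=1$, condition instead on the exploration down to distance $r_{k-1}$, or on nothing if $k=0$. By \eqref{eq:slit}, the conditional probability that $H_{k,i}$ exists and has $\sigma\ge j$ is at most $10^{-j}$. Note that $\sum_{j\ge1}(e/10)^j<1/2$, and that $\sigma(H_{k,i})\ge1$ when $i\ge2$. So the conditional expectation of $e^{\sigma(H_{k,i})}\mathbf 1\{H_{k,i}\text{ exists}\}$ is at most $3/2$ for $i=1$ and at most $1/2$ for $i\ge2$. Summing over the size of the group, the conditional expectation of $\exp\sum_i\sigma(H_{k,i})$ given the earlier groups is at most $1+\frac32\sum_{l\ge0}2^{-l}=4$. The lemma follows.
\end{proof}

We fix this $R$ from now on. Call a cluster \emph{exposed} if no Brownian loop disjoint from it surrounds it. The next lemma is a version of the square summability of loop diameters; see \cite{ABRW,DM,Nta} for that property and its role in uniformization.

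\begin{lemma}\label{lem:sum}
There are $p\in(1,2)$ and $C<\infty$ such that the following holds. If $G\subset B(0,R^2)$ is open and $\partial G$ is contained in three circles, then the exposed clusters $H$ of a soup in $G$ satisfy $\BE\sum_H(\diam H)^p\le C$. In particular, $\sum_{L\in\Gamma}(\diam L)^p<\infty$ almost surely.
\end{lemma}

\begin{proof}
Consider a grid square of side $\delta$ and center $z$ which meets $G$. A cluster with diameter in $[\delta,2\delta)$ which meets the square is a cluster of the soup in $G\cap B(z,4\delta)$. The expected number of clusters of the latter soup with diameter at least $\delta$ is bounded by Lemma \ref{lem:cross}, since each crosses one of boundedly many annuli of radius ratio $R$.

Let $d=\max(\delta,\dist(z,\BC\setminus G))$. Each dyadic annulus around $z$ contained in $G$ independently contains a Brownian loop surrounding $z$, with a fixed positive probability. So there is $c\in(0,1)$ such that, with probability at least $1-C(\delta/d)^c$, a Brownian loop outside $B(z,4\delta)$ surrounds this ball. This event is independent of the soup in the ball. For $t\ge\delta$, at most $Ct/\delta^2$ squares have $d\le t$. Hence the expected number of exposed clusters with diameter in $[\delta,2\delta)$ is at most $C\delta^{c-2}$. Take $p=2-c/2$ and sum over dyadic $\delta$.
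\end{proof}

\subsection{Good scales}

Given $M$, say that a radius $r$ is \emph{good} for $x\in\overline\BD$ if the following hold.
\begin{enumerate}[label=(G\arabic*)]
\item We have $\sum\min(\diam L,r)^2\le Mr^2$, where the sum is over the loops for which $K_L$ meets $A(x,r,2r)$.
\item If $B(x,3r)\subset\BD$, there is a Jordan curve $J\subset A(x,r,2r)$ surrounding $x$ with the following property. Every subcontinuum of $J$ which meets no $K_L$ with $\diam L\ge r/100$ has length at most $M$.
\end{enumerate}

\begin{proposition}\label{prop:good}
There is a deterministic $M$ such that almost surely, for all large $n$ and all $x\in\overline\BD$, at least $n/20$ of the radii $R^{-k}$ with $n\le k\le2n$ are good for $x$.
\end{proposition}

\begin{proof}
\step{1}{Local events} Write $r_k=R^{-k}$. Fix a point $y$ and let $G_k=\BD\cap A(y,r_{k+2},r_{k-2})$. Consider the rectangles
\[
W=(-1.38,1.38)\times(1.05,1.38),\qquad \widetilde W=(-1.35,1.35)\times(1.1,1.3).
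\]
A \emph{crossing} of $\widetilde W$ is a path in it from $\{\Re z<-1.3\}$ to $\{\Re z>1.3\}$. Rotate these rectangles by multiples of $\pi/2$, scale by $r_k$, and translate by $y$. This gives pairs $\widetilde W_i\subset W_i$ for $1\le i\le4$. Let $E_k$ be the event that:
\begin{itemize}
\item the squared diameters of the exposed clusters of the soup in $G_k$ sum to at most $M_0r_k^2$;
\item if $B(y,2r_k)\subset\BD$, each $\widetilde W_i$ has a crossing $P_i$ with $\len^{W_i}(P_i)\le M_0$.
\end{itemize}
By Lemmas \ref{lem:sum} and \ref{lem:connect} and conformal invariance, $\mathbf P[E_k]\to1$ as $M_0\to\infty$, uniformly in $y$ and $k$. The events $E_k$ with $k$ divisible by $4$ are independent.

\step{2}{A union bound} For large $n$ there are at least $n/5$ multiples of $4$ in $[n,2n]$. If $M_0$ is large, the probability that $E_k$ fails for more than $n/20$ of them is at most $R^{-5n}$. Let $N_k$ be as in Lemma \ref{lem:cross}, for the soup in $\BD$ and the center $y$. If $M_1$ is large, the probability that $N_{n-2}+\dots+N_{2n+1}>M_1n$ is also at most $R^{-5n}$. Outside these events, at least $n/20$ values of $k\in[n,2n]$ satisfy
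\begin{equation}\label{eq:goodk}
E_k\text{ holds}\qquad\text{and}\qquad N_{k-2}+N_{k+1}\le10M_1 .
\end{equation}
By the Borel--Cantelli lemma, this is almost surely true for all large $n$ and all $y\in B(0,2)$ in a grid of mesh $r_{2n}/200$.

\step{3}{Conclusion} Given $x$, take a nearest grid point $y$, take $k$ as in \eqref{eq:goodk}, and put $r=r_k$. If a loop $L$ meets $A(x,r,2r)$, then its cluster is either an exposed cluster of the soup in $G_k$ or is counted by $N_{k-2}+N_{k+1}$. At most one further $K_L$ contains the whole annulus. This gives (G1) with $M\ge M_0+10M_1+1$.

The union of the $P_i$ contains a Jordan curve $J\subset A(x,r,2r)$ surrounding $x$. Let $Y\subset J$ be a continuum which meets no $K_L$ with $\diam L\ge r/100$. Since $\dist(P_i,\partial W_i)>r/100$, we have $Y\cap P_i\subset W_i^\star$. Lemma \ref{lem:compare} gives $\len(Y\cap P_i)\le M_0$. So (G2) holds with $M\ge4M_0$.
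\end{proof}

\subsection{Continua of bounded length meet large loops}

For $Y\subset\overline\BD$, let $\Delta(Y)=\sup\{\diam L:K_L\cap Y\neq\emptyset\}$. Here and below, an empty supremum is $0$. It is shown in \cite{II} that geodesics lie on loops outside a set of dimension zero. We need an estimate in the same spirit which is uniform over all continua, since we have no control on the continua which $f$ produces.

\begin{proposition}\label{prop:large}
Almost surely, for every $\theta\in(0,1)$ and compact $Q\subset\BD$, there is $C<\infty$ such that every continuum $Y\subset Q$ of finite length satisfies
\[
\diam Y\le C\,(1+\len(Y))\,\Delta(Y)^\theta .
\]
\end{proposition}

\begin{proof}
It suffices to treat fixed $\theta$ and $Q$.

\step{1}{The cost of one annulus} Let $A(y,r,2r)\subset\BD$. Cover $\partial B(y,3r/2)$ by a fixed number of balls $B(y_i,r/20)$ centered on it, and let $W_i=B(y_i,r/4)$. Let $E(y,r)$ be the event that, for each $i$, every continuum in $W_i$ with diameter at least $r/20$ and $\len^{W_i}$ at most $\delta$ meets a filled loop of $\Gamma^{W_i}$ of diameter at least $r/20$. This event depends only on the soup in $A(y,r,2r)$. By Lemma \ref{lem:positive} and scaling, its probability tends to $1$ as $\delta\to0$, uniformly in $y$ and $r$.

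Suppose that $E(y,r)$ holds, that $Y$ crosses $A(y,r,2r)$, and that $\Delta(Y)<r/20$. Then $Y$ has a subcontinuum of diameter at least $r/20$ in some $\overline{B(y_i,r/10)}$. This subcontinuum lies in $W_i^\star$. By Lemma \ref{lem:compare}, $\len(Y)>\delta$.

\step{2}{Many annuli} Consider the radii $r=2^{-k}$ with $\theta n\le k\le(1+\theta)n/2$. The corresponding events $E(y,r)$ are independent. If $\delta$ is small enough in terms of $\theta$, then for large $n$ they all fail with probability at most $2^{-3n}$. Take a union bound over the points $y$ near $Q$ in a grid of mesh $2^{-n}$, and set $s_n=8\cdot2^{-\theta n}$. Almost surely there is $n_0$ such that for $n\ge n_0$ and every continuum $Y\subset Q$,
\[
\Delta(Y)\le2^{-n}\ \text{ and }\ \diam Y\ge s_n\quad\Longrightarrow\quad\len(Y)>\delta .
\]

\step{3}{Conclusion} Let $\Delta(Y)\le2^{-n}$ with $n\ge n_0$. The continuum $Y$ crosses at least $\diam Y/(2s_n)-1$ parallel strips of width $s_n$, separated by gaps of width $s_n$. Choose a crossing subcontinuum in each strip. Their projections to $\Sigma$ are disjoint, so $\diam Y\le2s_n(1+\len(Y)/\delta)$. Take $n$ maximal, or let $n\to\infty$ if $\Delta(Y)=0$. The case $\Delta(Y)>2^{-n_0}$ is covered by increasing $C$.
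\end{proof}

Theorem \ref{thm:input}(a)--(c), Lemmas \ref{lem:balls} and \ref{lem:connect}, the last claim of Lemma \ref{lem:sum}, and Propositions \ref{prop:good} and \ref{prop:large} describe properties of $(\Gamma,D)$ alone. We let $\mathcal E$ be a Borel set of probability one on which they all hold, together with the basic properties of the loops listed in Section \ref{sec:prelim}.

\section{Bi-Lipschitz maps have graphs of zero area}\label{sec:graph}

Fix $\Gamma,\Gamma'\in\mathcal E$ and a bi-Lipschitz bijection $f$, extended as in Proposition \ref{prop:sigma}. For $Y\subset\overline\BD$, write $f[Y]=(\pi')^{-1}(f(\pi(Y)))$. Let $\theta=p/2$, with $p$ as in Lemma \ref{lem:sum}, and set
\[
w_L=(\diam f(L))^\theta,\qquad\text{so that}\qquad\sum_{L\in\Gamma}w_L^2<\infty .
\]

\subsection{Extension to the carpet}

\begin{lemma}\label{lem:key}
For each $x\in\BD$ there is $C<\infty$ such that the following holds for all small good radii $r$. If $J$ is as in (G2) and $Y$ is $J$ or a subarc of $J$, then
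\[
\diam f[Y]\le C\sup\{w_L:K_L\cap Y\ne\emptyset\}.
\]
\end{lemma}

\begin{proof}
Let $w$ be the supremum. Since $f$ preserves the boundary, the sets $f[J]$ for small $r$ lie in a fixed compact subset of $\BD$. Call $L$ large if $K_L$ meets $Y$ and $\diam L\ge r/100$. By (G1) there are at most $M'=10^4M$ large loops.

Let $I$ be a component of the set obtained from $Y$ by removing the large filled loops. Any two points of $I$ lie in a subcontinuum of $I$, which has length at most $M$ by (G2). Its image has length at most $M$ times the Lipschitz constant of $f$. Proposition \ref{prop:large} for $\Gamma'$ gives $\diam f[I]\le Cw$. If $I$ has an endpoint in $K_L$, then the closure of $f[I]$ meets $K_{f(L)}$, by the continuity of $f$ on $\Sigma$.

Follow $Y$ between two of its points, and on reaching a large filled loop skip to the last visit to it. This gives a chain of at most $M'$ large loops and $M'+1$ components. Since $\diam f(L)\le2w_L$, the lemma follows.
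\end{proof}

\begin{proposition}\label{prop:carpet}
There is a homeomorphism $F\colon\overline\BD\to\overline\BD$ such that $F(K_L)=K_{f(L)}$ for every $L\in\Gamma$.
\end{proposition}

\begin{proof}
We claim that for each $x\in\Upsilon$ there is a point $F(x)$ such that $f(L_n)\to F(x)$ in the plane whenever distinct loops $L_n$ tend to $x$. If $x$ is on no loop, this follows from Proposition \ref{prop:sigma}.

Let $x\in L$ and let $r$ be a small good radius, with curve $J$. Choose a neighborhood $N\subset B(x,r)$ of $x$ such that $N\setminus K_L$ is connected. In the Jordan domain $\widehat\BC\setminus K_L$, the set $J\setminus K_L$ separates $N\setminus K_L$ from $\partial\BD$. Hence one of its components, a crosscut $Y$, does so. As $r\to0$, every fixed loop other than $L$ is eventually outside $B(x,2r)$. So Lemma \ref{lem:key} gives $\diam f[Y]\to0$.

For large $n$ we have $K_{L_n}\subset N\setminus K_L$. Every continuum in $\overline\BD$ from $K_{L_n}$ to $\partial\BD$ then meets $Y\cup K_L$. Passing through $\Sigma$ and $\Sigma'$, we see that every continuum from $K_{f(L_n)}$ to $\partial\BD$ meets $f[Y]\cup K_{f(L)}$. Consider the set of points outside the fixed Jordan region $K_{f(L)}$ which cannot be joined to $\partial\BD$ while avoiding $f[Y]\cup K_{f(L)}$. By the Schoenflies theorem, its diameter tends to zero with $\diam f[Y]$. This set contains $f(L_n)$ for large $n$ and does not depend on the sequence $(L_n)$. The claim follows.

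Every point of $\Upsilon$ is a limit of distinct loops, so a diagonal argument shows that $F\colon\Upsilon\to\Upsilon'$ is continuous. The same construction for $f^{-1}$ gives its inverse. Also $\pi'\circ F=f\circ\pi$, so $F$ maps $L$ onto $f(L)$. Extend $F$ to each $K_L$ by the Schoenflies theorem. The extension is a homeomorphism because the diameters of the loops tend to zero in both configurations.
\end{proof}

\subsection{A covering lemma}

By an \emph{embedding} we mean a continuous injection $\overline\BD\to\BC$.

\begin{lemma}\label{lem:cover}
Let $\Psi=(\Psi_1,\Psi_2)\colon\overline\BD\to\BC^2$ be a pair of embeddings. Let $\rho_L\ge\diam\Psi(K_L)$ satisfy $\sum_L\rho_L^2<\infty$. Suppose that for each $x\in\Upsilon^\circ$ there is $C$ with the following property. For all small good radii $r$, some Jordan curve $J\subset A(x,r,2r)$ surrounding $x$ satisfies
\begin{equation}\label{eq:cover}
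\diam\Psi(J)\le C\Bigl[r+\Bigl(\sum_{K_L\subset B(x,3r)}\rho_L^2\Bigr)^{1/2}+\sup_{K_L\cap J\ne\emptyset}\rho_L\Bigr].
\end{equation}
Then $\CH^2(\Psi(\Upsilon^\circ))=0$.
\end{lemma}

\begin{proof}
By countable subadditivity, we may restrict to the points $x$ for which a given $C$ works.

\step{1}{Doubling scales} Choose $z_L\in\mathrm{int}(L)$. Let $\mu$ be the sum of Lebesgue measure on $\BD$ and $\sum_L\rho_L^2\delta_{z_L}$. This is a finite measure with $\mu(\Upsilon)=0$. The intervals $[R^{-k}/5,3R^{-k}]$ are disjoint. So for fixed $x$ and large $n$,
\[
\prod_{k=n}^{2n}\frac{\mu(B(x,3R^{-k}))}{\mu(B(x,R^{-k}/5))}\le\frac{\mu(\BD)}{\mu(B(x,R^{-2n}/5))}=O(R^{4n}).
\]
Every factor is at least $1$. By Proposition \ref{prop:good}, there are arbitrarily small good radii $r$ with $\mu(B(x,3r))\le R^{81}\mu(B(x,r/5))$.

For such an $r$, let $\widehat J\supset B(x,r)$ be the closed region bounded by $J$. Each $\Psi_i$ maps $\widehat J$ onto the closed region bounded by $\Psi_i(J)$. Hence \eqref{eq:cover} gives
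\begin{equation}\label{eq:two}
\diam\Psi(\widehat J)\le C'\max\Bigl(\mu(B(x,r/5))^{1/2},\ \sup_{K_L\cap J\ne\emptyset}\rho_L\Bigr),
\end{equation}
where $C'$ depends only on $C$. One of the two terms is the maximum for arbitrarily small $r$.

\step{2}{Points for which it is the second term} Here $\Psi(x)$ is within $(C'+1)\rho_L$ of $\Psi(z_L)$ for loops $L$ with $K_L$ arbitrarily close to $x$. Since $x$ is buried, there are infinitely many such loops. The set of points which lie in infinitely many balls with square summable radii has zero $\CH^2$-measure.

\step{3}{Points for which it is the first term} Fix $\varepsilon>0$. By the $5r$-covering theorem, these points are covered by balls $B(x_j,r_j)$ with $r_j<\varepsilon$, such that the $B(x_j,r_j/5)$ are disjoint and the first term is the maximum in \eqref{eq:two}. Then
\[
\sum_j\bigl(\diam\Psi(B(x_j,r_j))\bigr)^2\le(C')^2\mu(\{z:\dist(z,\Upsilon)<\varepsilon\}).
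\]
The right side tends to $(C')^2\mu(\Upsilon)=0$ as $\varepsilon\to0$.
\end{proof}

\subsection{Absolutely continuous embeddings}

\begin{definition}
An embedding $\Psi$ is \emph{absolutely continuous} for $\Gamma$ if $\sum_L(\diam\Psi(K_L))^2<\infty$ and, for every $x\in\BD$ and almost every $t<1-|x|$,
\begin{equation}\label{eq:ac}
\diam\Psi(\partial B(x,t))\le3\sum_{K_L\cap\partial B(x,t)\ne\emptyset}\diam\Psi(K_L).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:ac}
Let $\Gamma\in\mathcal E$.
\begin{enumerate}[label=(\roman*)]
\item An embedding $\Psi$ with $\sum_L(\diam\Psi(K_L))^2<\infty$ and $\CH^2((\mathrm{id},\Psi)(\Upsilon^\circ))=0$ is absolutely continuous.
\item If $\Psi_1$ and $\Psi_2$ are absolutely continuous, then $\CH^2((\Psi_1,\Psi_2)(\Upsilon^\circ))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Eilenberg's coarea inequality to the Lipschitz function $(z,z')\mapsto|z-x|$ on the graph. For almost every $t$, it gives $\CH^1(\Psi(\Upsilon^\circ\cap\partial B(x,t)))=0$. Every orthogonal projection of $\Psi(\partial B(x,t))$ to a line is an interval. Up to a null set, this interval is covered by the projections of the sets $\Psi(K_L)$ appearing in \eqref{eq:ac}. This proves \eqref{eq:ac}.

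(ii) Let $\rho_L=\diam\Psi_1(K_L)+\diam\Psi_2(K_L)$, and let $r$ be a small good radius for $x$. Choose $t$ uniformly in $(r,2r)$. The circle $\partial B(x,t)$ meets $K_L$ with probability at most $\diam L/r$. By (G1) and the Cauchy--Schwarz inequality, the expected sum of $\rho_L$ over the filled loops of diameter less than $r$ which it meets is at most
\[
M^{1/2}\Bigl(\sum_{K_L\subset B(x,3r)}\rho_L^2\Bigr)^{1/2}.
\]
The circle meets at most $M$ other filled loops, again by (G1). So by \eqref{eq:ac}, some circle $J=\partial B(x,t)$ satisfies \eqref{eq:cover}. Apply Lemma \ref{lem:cover}.
\end{proof}

\begin{proposition}\label{prop:Fac}
The homeomorphism $F$ is absolutely continuous for $\Gamma$, and $F^{-1}$ is absolutely continuous for $\Gamma'$.
\end{proposition}

\begin{proof}
Take $\Psi=(\mathrm{id},F)$ and $\rho_L=\diam L+2w_L$. These weights are square summable by Lemma \ref{lem:sum}. Since $F(J)\subset f[J]$, Lemma \ref{lem:key} shows that the curves from (G2) satisfy \eqref{eq:cover}. Lemmas \ref{lem:cover} and \ref{lem:ac}(i) give the claim for $F$. The argument for $F^{-1}$ is the same.
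\end{proof}

\section{Completion of the proof}\label{sec:end}

\subsection{Uniformizations are absolutely continuous}

Let $\Phi$ be a uniformization of $\Gamma\in\mathcal E$. It is a limit of Koebe maps $\varphi_n$ defined on $\Omega_n=\BD\setminus\bigcup_{L\in\mathcal F_n}K_L$. After composing with a convergent sequence of M\"obius transformations, we may assume that all these maps preserve $\partial\BD$ and take values in $\overline\BD$. We extend $\Phi$ to a homeomorphism of $\overline\BD$ which maps each $K_L$ onto the disk bounded by $\Phi(L)$.

\begin{lemma}\label{lem:Phiac}
The map $\Phi$ is absolutely continuous for $\Gamma$.
\end{lemma}

\begin{proof}
Let $\rho_L=\diam\Phi(L)$. Let $\rho_L^n=\diam\varphi_n(L)$ for $L\in\mathcal F_n$, and $\rho^n_L=0$ otherwise. These are diameters of disjoint disks in $\BD$, so $\rho$ and the $\rho^n$ are bounded in $\ell^2(\Gamma)$. Also $\rho^n\to\rho$ pointwise. Write $C_t=\partial B(x,t)\subset\BD$. Following $C_t$ and skipping to the last visit to each filled loop of $\mathcal F_n$ gives
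\[
\diam\varphi_n(C_t\cap\Upsilon)\le\sum_{K_L\cap C_t\neq\emptyset}\rho_L+e_n(t),\qquad e_n(t)=\int_{C_t\cap\Omega_n}|\varphi_n'|\,|dz|+\sum_{K_L\cap C_t\neq\emptyset}|\rho^n_L-\rho_L|.
\]
By the Cauchy--Schwarz inequality,
\[
\int_0^{1-|x|}e_n(t)\,dt\le\bigl(\mathrm{area}(\BD)\,\mathrm{area}(\Omega_n)\bigr)^{1/2}+\sum_L|\rho_L^n-\rho_L|\diam L .
\]
The first term tends to zero because $\Upsilon$ has zero area. The second tends to zero because $|\rho^n-\rho|\to0$ weakly in $\ell^2$ and $(\diam L)_L\in\ell^2$. By Fatou's lemma, $\liminf_ne_n(t)=0$ for almost every $t$. For these $t$ we get $\diam\Phi(C_t\cap\Upsilon)\le\sum_{K_L\cap C_t\ne\emptyset}\rho_L$. Including the parts of $C_t$ inside loops adds at most twice the same sum.
\end{proof}

\subsection{Rigidity of round carpets}

\begin{proposition}\label{prop:round}
Let $g$ be a homeomorphism of $\widehat\BC$ which maps a round carpet $X$ onto a round carpet $X'$. Suppose that the graph of $g$ over the points of $X$ lying on no boundary circle has zero $\CH^2$-measure. Then $g|_X$ is the restriction of a M\"obius transformation.
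\end{proposition}

\begin{proof}
The graph of $g$ over a boundary circle is a rectifiable curve, since $g$ maps this circle monotonically onto another circle. So the whole graph over $X$ has zero $\CH^2$-measure. This property is preserved by composition with M\"obius transformations. In particular, we may assume that $g$ preserves orientation.

\step{1}{The moduli are preserved} Take two complementary disks of $X$. Normalize so that they are $\{|z|<1\}$ and $\{|z|>s\}$, and so that their images are $\{|z|<1\}$ and $\{|z|>s'\}$. We claim that $s=s'$. Otherwise, exchanging $X$ and $X'$ if necessary, $s<s'$.

Since $X$ is connected, it contains a point $x$ with $1<|g(x)/x|<s'/s$. Small complementary disks accumulate at $x$, and their images accumulate at $g(x)$. So there is a third complementary disk $B=B(c,a)$, with image $B(c',a')$, such that $1<|c'/c|<s'/s$.

Choose $\lambda$ close to $c'/c$ with $|\lambda|a\ne a'$. The compact set $\{g(z)-\lambda z:z\in X\}$ is a linear image of the graph, so it has zero area. Choose $b$ outside this set and close to $c'-\lambda c$. We can arrange that
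\[
1+|b|<|\lambda|,\qquad|\lambda|s+|b|<s',
\]
and that one of the disks $\lambda B+b$ and $g(B)$ is compactly contained in the other.

The function $u(z)=g(z)-\lambda z-b$ is bounded away from zero on $X$. By uniform continuity, its zeros in $\{1\le|z|\le s\}$ lie in finitely many complementary disks. By the two inequalities above, $u$ has winding number $1$ along both $\{|z|=1\}$ and $\{|z|=s\}$. Hence its winding numbers along the other boundary circles sum to zero. Each of these is the index of $z\mapsto g((z-b)/\lambda)$ as a map between two circles. By the Circle Index Lemma they are all nonnegative, and the one for $\partial B$ equals $1$. This is a contradiction.

\step{2}{The moduli determine the carpet} Represent each disk $B$ in the usual way by a unit spacelike vector $v_B$ in Minkowski space $\BR^{3,1}$. For two disks normalized as in Step 1, the inner product is $-\cosh(\log s)$. So the families $(v_B)$ and $(v_{g(B)})$ have the same inner products. Each family spans $\BR^{3,1}$, even if one disk is omitted, because the small disks accumulate at every point of a carpet and a carpet is not contained in a circle. Hence a Lorentz transformation sends every $v_B$ to $v_{g(B)}$.

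Either this transformation or its negative is induced by a M\"obius transformation $m$. In the second case $m$ would map each $B$ to the exterior of $g(B)$. This is impossible, since the disks are disjoint and these exteriors are not. So $m(B)=g(B)$ for all $B$. Taking limits of small disks gives $m=g$ on $X$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Uniformizations exist by Proposition \ref{prop:exist}. Normalize and extend $\Phi$ and $\Phi'$ as above, and let $F$ be given by Proposition \ref{prop:carpet}.

By Proposition \ref{prop:Fac} and Lemma \ref{lem:Phiac}, both $F^{-1}$ and $\Phi'$ are absolutely continuous for $\Gamma'$. By Lemma \ref{lem:ac}(ii), the set
\[
(F^{-1},\Phi')((\Upsilon')^\circ)=(\mathrm{id},\Phi'\circ F)(\Upsilon^\circ)
\]
has zero $\CH^2$-measure. The sets $\Phi'(F(K_L))$ are disjoint disks in $\BD$, so their diameters are square summable. By Lemma \ref{lem:ac}(i), $\Phi'\circ F$ is absolutely continuous for $\Gamma$. So is $\Phi$, and Lemma \ref{lem:ac}(ii) gives
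\[
\CH^2\bigl((\Phi,\Phi'\circ F)(\Upsilon^\circ)\bigr)=0 .
\]
Thus $g=\Phi'\circ F\circ\Phi^{-1}$, extended to $\widehat\BC$ by reflection, satisfies the hypothesis of Proposition \ref{prop:round}. It agrees on $\Phi(\Upsilon)$ with a M\"obius transformation $m$, which has the required properties. The images of the circles determine $m$ on $\Phi(\Upsilon)$, so $m$ is unique.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:meas}]
Let $\mathcal F_n$ consist of the loops surrounding the first $n$ rational points of $\BD$. By Proposition \ref{prop:exist} and Theorem \ref{thm:main}, $\operatorname{mod}(L,\widetilde L)$ is the limit of the corresponding moduli for the Koebe maps of $\mathcal F_n$. It is therefore measurable. After removing a null set from $\mathcal E$, we may assume that all distances and moduli are Borel functions on $\mathcal E$.

Consider the pairs consisting of the matrix of distances and the matrix of moduli, as $\Gamma$ ranges over $\mathcal E$ and $(L_i)$ over all enumerations of $\Gamma$. They form an analytic set. By Theorem \ref{thm:main}, this set is the graph of a function. By Lusin's separation theorem, a function with analytic graph is the restriction of a Borel map.
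\end{proof}

\begin{proof}[Proof of Remark \ref{rem}(i)]
Recall from \cite{I} that $D^\partial(L,\partial\BD)=D(L,\partial\BD)$ and
\[
D^\partial(L,\widetilde L)=\min\bigl(D(L,\widetilde L),\,D(L,\partial\BD)+D(\widetilde L,\partial\BD)\bigr).
\]
Let $f$ be $\Lambda$-bi-Lipschitz for these metrics and fix $\partial\BD$. By Theorem \ref{thm:input}(a) and (c), the loops on a geodesic from $L$ to $\widetilde L$ are at distance at least some $\delta>0$ from $\partial\BD$. They contain a chain from $L$ to $\widetilde L$ whose steps are less than $\delta/\Lambda^2$ and sum to $D(L,\widetilde L)$. The image chain stays at distance at least $\delta/\Lambda$ from $\partial\BD$ and has $(D')^\partial$-steps less than $\delta/\Lambda$. So these steps are also its $D'$-steps, and $D'(f(L),f(\widetilde L))\le\Lambda D(L,\widetilde L)$. The same holds for $f^{-1}$, and Theorem \ref{thm:main} applies.
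\end{proof}

\appendix

\section{Existence of uniformizations}\label{app}

The almost sure existence of uniformizations is due to \cite{ABRW}; see also \cite{Nta}. We check it on $\mathcal E$ by the usual length--area method.

\begin{proposition}\label{prop:exist}
Let $\Gamma\in\mathcal E$ and $\mathcal F_n\uparrow\Gamma$. Let $\varphi_n$ be the associated Koebe maps on $\Omega_n$, normalized to preserve $\partial\BD$ and to fix $1$, $i$, and $-1$. Then a subsequence of $(\varphi_n)$ converges to a uniformization.
\end{proposition}

\begin{proof}
Call the sets $K_L$ and $\widehat\BC\setminus\BD$ \emph{holes}. Extend each $\varphi_n$ to a homeomorphism of the sphere. We show that along any subsequence, and for any $x_n,y_n\in\Upsilon$,
\[
|x_n-y_n|\to0\quad\Longleftrightarrow\quad|\varphi_n(x_n)-\varphi_n(y_n)|\to0 .
\]
This gives equicontinuity on $\Upsilon$ and injectivity of every limit. A limit maps each boundary curve of $\Upsilon$ onto a circle, so it is a uniformization.

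\step{1}{The forward implication} Suppose that $x_n,y_n\to x$. Let $K$ be the hole containing $x$, or $K=\emptyset$ if there is none. Fix $N$ small good radii for $x$, so sparse that the annuli $A(x,r,2r)$ are disjoint and no hole other than $K$ meets two of them. To each annulus $A$ associate the area of $\varphi_n(A\cap\Omega_n)$ plus the areas of the disks $\varphi_n(K_L)$ with $L\in\mathcal F_n$, $K_L\neq K$, and $K_L\cap A\ne\emptyset$. For one annulus this total is $O(1/N)$.

By (G1) and the Cauchy--Schwarz inequality, this annulus contains a circle $C$ such that every component of $C\setminus K$ has image of diameter $O(N^{-1/2})$. For large $n$, one such component divides $\widehat\BC\setminus K$ into two parts, one with $x_n,y_n$ in its closure and the other with two of the three fixed points in its closure. Since $\varphi_n(K)$ is a round disk or empty, one of the two image parts has diameter $O(N^{-1/2})$. For large $N$ it must be the first. Now let $N\to\infty$.

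\step{2}{The reverse implication} Suppose that $\varphi_n(x_n),\varphi_n(y_n)\to z$ while $|x_n-y_n|$ is bounded below. Consider the annuli $A(z,t,2t)$ with $t=4^{-j}$ and $N_n\le j\le2N_n$. Here $N_n\to\infty$ so slowly that all these annuli surround both image points. Each annulus meets boundedly many complementary disks of $\varphi_n(\Omega_n)$ of diameter at least $t/4$. The smaller disks which it meets have squared diameters summing to $O(t^2)$, and they meet none of the other annuli.

Since $\sum_L(\diam L)^2<\infty$, we can average as in Step 1, now for $\varphi_n^{-1}$. We obtain a circle $C_n$ in one of these annuli whose preimage is covered by boundedly many holes and by arcs whose diameters tend to zero uniformly. Along a subsequence, each of these holes is either constant or has diameter tending to zero. Distinct holes are at positive distance, so at most one is constant. Call it $K$, with $K=\emptyset$ if there is none.

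The set $C_n\setminus\varphi_n(K)$ is a single arc or the whole circle, and its preimage has diameter tending to zero. So one of the two parts into which this preimage divides $\widehat\BC\setminus K$ has diameter tending to zero. But one part has $x_n,y_n$ in its closure, and the other has two of the three fixed points in its closure. This is a contradiction.
\end{proof}

\end{document}
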